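# Complete intersection points on general hypersurfaces, with the full classification in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $(a,b,c,d)$ with $a,b,c<d$ for which the general surface of degree $d$ in $\mathbb P^3$ contains a complete intersection of type $(a,b,c)$. This proves a conjecture of Carlini, Chiantini and Geramita, and adds two types missing from their asymptotic classification. In $\mathbb P^n$ we solve the corresponding problem for all types as soon as $d\ge 2n^4$. No computer calculation is used.

## 1. Introduction

We work over $\mathbb C$. Let $1\le a_1,\dots,a_n<d$. A $CI(a_1,\dots,a_n)$ is a zero-dimensional complete intersection of that type in $\mathbb P^n$. We ask when the general hypersurface of degree $d$ contains one. The answer is unchanged when $a_i$ is replaced by $d-a_i$ (see §2), so it suffices to treat the case where all $a_i\le d/2$.

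### Known results

Carlini, Chiantini and Geramita [CCG1] classified the complete intersections of codimension $r$ on general hypersurfaces for $2r\le n+2$. For points this covers only $n\le2$. For $n=3$ and $a\le b\le c<d$, the best result I know is their [CCG2, Theorem 1.2]. I refer throughout to the arXiv version of that paper. The theorem asserts:

* existence, partly by computer, if $a\le4$, or $a=5$ and $b\le11$, or $a=6$ and $b\le7$, or $(a,b,c)$ is $(5,12,12)$, $(6,8,8)$ or $(6,8,9)$;
* non-existence for all other types when $d$ exceeds an explicit bound depending on the type.

Infinitely many cases are left open. The authors conjecture that there is always a threshold $d(a,b,c)\le\infty$ such that existence holds exactly for $c<d<d(a,b,c)$.

The problem is closely tied to Fröberg's conjecture [Fr] for $2n$ forms in $n+1$ variables. That conjecture is known in three variables [An], and when the number of forms exceeds the number of variables by at most one [St]. For other partial results see [Tr, BDL]. Computer-assisted results on forms of equal degree in four variables, due to Nicklasson [Ni] and Wang [Wa], cover the cases $a=b=c=d/2\le30$. These include $(a,b,c;d)=(7,7,7;14)$ and $(8,8,8;16)$, which are reproved below.

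### New results

Let $h$ be the Hilbert function of a $CI(a_1,\dots,a_n)$, so that $\sum h(t)x^t=\prod(1-x^{a_i})/(1-x)^{n+1}$. Put
$$\sigma=\sum_i a_i-n-1,\qquad \delta=\sum_i h(a_i)-h(d).$$

**Theorem A.** *Let $1\le a\le b\le c\le d/2$. The general surface of degree $d$ in $\mathbb P^3$ contains a $CI(a,b,c)$ if and only if one of the following holds:*

1. *$a\le4$; or $a=5$ and $b\le11$; or $a=6$ and $b\le7$;*
2. *$(a,b,c)$ is $(5,12,12)$, $(6,8,8)$, $(6,8,9)$, $(7,7,7)$ or $(7,7,8)$;*
3. *$(a,b,c;d)$ is $(5,12,13;26)$, $(6,9,9;18)$, $(7,8,8;16)$ or $(8,8,8;16)$.*

*Equivalently, $\delta\ge0$ and $(a,b,c;d)\ne(5,13,13;26)$.*

**Corollary.** *The threshold conjecture of [CCG2] is true.*

Theorem A also corrects [CCG2, Theorem 1.2 and Corollary 1.3], which exclude $(7,7,7)$ and $(7,7,8)$ for large $d$. The slip is in the case $a=b$ of the proof of their Theorem 5.1. For $a=b=c=7$, the quantity $H(W,a)+H(W,b)-H(W,d)$, claimed there to be negative, equals $117+117-226=8$.

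**Theorem B.** *Let $n\ge2$, $1\le a_i<d$ and $d\ge\sigma$. The hypersurfaces of degree $d$ in $\mathbb P^n$ containing a $CI(a_1,\dots,a_n)$ form a locus of codimension exactly $\max(0,-\delta)$.*

**Theorem C.** *Let $n\ge3$, $d\ge2n^4$ and $1\le a_i\le d/2$. The general hypersurface of degree $d$ in $\mathbb P^n$ contains a $CI(a_1,\dots,a_n)$ if and only if $\delta\ge0$.*

The bound in Theorem C is independent of the type. So for each $n\ge4$ only finitely many cases remain undecided here.

Theorem B is proved in §3 by a monodromy argument, and Theorem C follows from it by counting lattice points (§4). In $\mathbb P^3$, Theorem B leaves a short list of cases (§5), which we settle by a degeneration (§6).

## 2. Preliminaries

We recall the reformulation of [CCG1]. Let $R=\mathbb C[x_0,\dots,x_n]$ and consider
$$\mu:\prod_i(R_{a_i}\times R_{d-a_i})\to R_d,\qquad (F,G)\mapsto\sum F_iG_i .$$
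The forms vanishing on some $CI(a_1,\dots,a_n)$ are the image of the dense open set where $F$ is a regular sequence. This gives the symmetry $a_i\leftrightarrow d-a_i$.

The differential of $\mu$ has image $(F_1,\dots,F_n,G_1,\dots,G_n)_d$. Put $A=R/(F_1,\dots,F_n)$ and
$$\varphi:\bigoplus_i A_{a_i}\to A_d,\qquad (u_i)\mapsto\sum G_iu_i .$$
By generic smoothness, the codimension of the image of $\mu$ is $\dim\operatorname{coker}\varphi$ for general $(F,G)$. By semicontinuity we obtain:

**Lemma 1.** *The general hypersurface of degree $d$ contains a $CI(a_1,\dots,a_n)$ if and only if $(F,G)_d=R_d$ for some $(F,G)$. In that case $\varphi$ is surjective for general $(F,G)$, and so $\delta\ge0$.*

Let $N=\prod a_i$ and $Y=\{y\in\mathbb Z^n: 0\le y_i\le a_i-1\}$, and write $|y|=\sum y_i$. Then
$$h(t)=\#\{y\in Y:|y|\le t\},\qquad h(t)+h(\sigma-t)=N. \tag{1}$$
The second identity comes from the involution $y\mapsto(a_i-1-y_i)_i$. On $Y$ the function $|y|$ takes every value from $0$ to $\sigma+1$.

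**Lemma 2.** *If $d\ge\sigma$ and $1\le t<d$, then $h(t)+h(d-t)\ge h(d)+1$.*

*Proof.* If $d=\sigma$, both sides equal $N$. If $d>\sigma$, then $h(d)=N$ and the left side is $N+h(t)-h(t-d+\sigma)$. The interval $(t-d+\sigma,\,t]$ contains $\min(t,\sigma+1)$, which is a value of $|y|$. Hence $h(t)>h(t-d+\sigma)$. ∎

Let $Z$ be a set of $N$ points. Call a subspace $U\subseteq\mathbb C^Z$ *uniform* if its restriction to every set of $\dim U$ points is an isomorphism. Write $UV$ for the span of the products of elements of $U$ and $V$. The next lemma is Castelnuovo's classical argument.

**Lemma 3.** *If $U,V$ are nonzero and uniform, then $\dim UV\ge\min(N,\dim U+\dim V-1)$.*

*Proof.* Take $Z'\subseteq Z$ of that cardinality, and $z\in Z'$. Split $Z'\setminus\{z\}$ into two sets of sizes at most $\dim U-1$ and $\dim V-1$. Choose $u\in U$ vanishing on the first and $v\in V$ vanishing on the second, with $u(z)v(z)\ne0$. As $z$ varies, these products are linearly independent. ∎

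## 3. Proof of Theorem B

We must show that the general $\varphi$ is injective or surjective. Suppose instead that it has a nonzero kernel and a cokernel of dimension $k\ge1$.

Let $\mathcal F$ be the open set of tuples $F$ defining a set $Z$ of $N$ distinct points, none on $x_0=0$. Setting $x_0=1$ identifies each $A_t$ with a subspace of $\mathbb C^Z$, compatibly with products. Let $\mathcal V$ be the variety of pairs $(F,G)$, with $F\in\mathcal F$ and $G_i\in A_{d-a_i}$, such that $\varphi$ has its generic rank and no $G_i$ vanishes at a point of $Z$. Let
$$\mathcal P=\{(F,G,\lambda):(F,G)\in\mathcal V,\ \lambda\in A_d^*,\ \lambda\circ\varphi=0\}.$$
This is a vector bundle of rank $k$ over $\mathcal V$. For $0\le t\le d$ put
$$J_t=\{v\in A_t:\lambda(vA_{d-t})=0\},\qquad H(t)=h(t)-\dim J_t .$$
Then $H(t)$ is the rank of the pairing $(v,w)\mapsto\lambda(vw)$ on $A_t\times A_{d-t}$, so $H(t)=H(d-t)$. On a dense open set $\mathcal P^\circ\subseteq\mathcal P$ all these ranks are constant, and the $J_t$ form vector bundles.

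**Step 1. At a general point of $\mathcal P^\circ$, every $J_t$ is uniform.**

The monodromy group of the hyperplane sections of an irreducible complex projective curve is the full symmetric group (Harris; see [ACGH, Ch. III, §1]). Apply this to the $a_n$-th Veronese image of a general curve $F_1=\dots=F_{n-1}=0$. It follows that the finite covering $\widetilde{\mathcal F}\to\mathcal F$ parametrizing the orderings of $Z$ is irreducible.

The pullback of this covering to $\mathcal P^\circ$ is obtained from $\widetilde{\mathcal F}$ by taking vector bundles and nonempty open subsets. So it too is irreducible. On this pullback, consider the condition that $J_t$ restricts isomorphically to the first $\dim J_t$ points. It is open, and it holds for some ordering. The locus where it fails therefore has smaller dimension and does not dominate $\mathcal P^\circ$. This proves the claim.

Fix such a general point $(F,G,\lambda)$. From now on $F$ stays fixed.

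**Step 2. If $(u_i)\in\ker\varphi$, then $u_i\in J_{a_i}$ for all $i$.**

This is the standard first-order argument for spaces of matrices of bounded rank (compare [Fl]). The fibre $\mathcal P_F$ is a vector bundle over an open subset of $\bigoplus A_{d-a_i}$. Differentiating $\lambda\circ\varphi=0$ shows that its tangent vectors $(\dot G,\dot\lambda)$ satisfy
$$\dot\lambda\Big(\sum G_iu_i\Big)=-\lambda\Big(\sum\dot G_iu_i\Big)\qquad\text{for all }(u_i)\in\bigoplus A_{a_i}. \tag{2}$$
Every $\dot G\in\bigoplus A_{d-a_i}$ occurs in some tangent vector. For $(u_i)\in\ker\varphi$ the left side of (2) vanishes, which gives the claim.

**Step 3. For every $t$,**
$$\dim J_tJ_{d-t}\le h(d)-k-\sum_l H(a_l). \tag{3}$$

Let $\Theta\subseteq A_d^*$ be the space of all $\dot\lambda$ occurring in tangent vectors to $\mathcal P_F$ at our point. It contains the $k$-dimensional annihilator of $\operatorname{im}\varphi$, which is the kernel of $\dot\lambda\mapsto\dot\lambda\circ\varphi$. By (2), the image of $\Theta$ under this map is the direct sum of the images of the maps $A_{d-a_l}\to A_{a_l}^*$ induced by $\lambda$. Hence
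$$\dim\Theta=k+\sum_l H(a_l).$$

Let $v\in J_t$ and $w\in J_{d-t}$. Take an analytic arc $(G(s),\lambda(s))$ in $\mathcal P_F\cap\mathcal P^\circ$ with a given tangent vector at our point. Extend $v$ to a section $v(s)$ of the bundle $J_t$ along the arc. Differentiating $\lambda(s)(v(s)w)=0$ gives $\dot\lambda(vw)+\lambda(\dot vw)=0$. The second term vanishes because $w\in J_{d-t}$. So $\Theta$ annihilates $J_tJ_{d-t}$, which proves (3).

**Step 4. The contradiction.**

Take $0\ne(u_l)\in\ker\varphi$. Since the $G_l$ vanish nowhere on $Z$, at least two components $u_i,u_j$ are nonzero. Label them so that $H(a_i)\le H(a_j)$.

We have $0\ne u_i\in J_{a_i}$ and $0\ne G_i\in J_{d-a_i}$. By (3), $\dim J_{a_i}J_{d-a_i}<N$. Lemmas 3 and 2 therefore give
$$\dim J_{a_i}J_{d-a_i}\ge h(a_i)+h(d-a_i)-2H(a_i)-1\ge h(d)-2H(a_i).$$
Comparing with (3), we get
$$k+\sum_l H(a_l)\le2H(a_i)\le H(a_i)+H(a_j).$$
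This contradicts $k\ge1$. ∎

## 4. Proof of Theorem C

By Lemma 1 and Theorem B, it suffices to prove the following.

**Proposition 4.** *Let $n\ge3$ and $a_1\le\dots\le a_n\le d/2$. If $d<\sigma$ and $\delta\ge0$, then $d<2n^4$.*

*Proof.* Put $b=a_{n-1}$, $c=a_n$ and $q=\sum_{i\le n-2}(a_i-1)$. From $2c\le d<\sigma=q-3+b+c$ we get $q\ge4$ and $c<q+b$. Hence $d<2(q+b)\le2(n-1)b$, and it suffices to show $b\le n^3$. Suppose $b>n^3$.

Let
$$Y_i=\Big\{y\in Y: y_i\ge\sum_{j\ne i}y_j-1\Big\}.$$
Replacing the single coordinate $y_i$ by $a_i-1-y_i$ shows that $\#Y_i=h(a_i)$. Each $y\in Y_i$ has $|y|\le2a_i-1<d$. Let $\Omega$ be the set of $y\in Y$ with $|y|\le d$ that lie in no $Y_i$. By (1) and inclusion–exclusion, $\delta\ge0$ implies
$$\#\Omega\le\sum_{i<j}\#(Y_i\cap Y_j). \tag{4}$$

*The right side of (4).* A point of $Y_i\cap Y_j$ satisfies $|y_i-y_j|\le1-\sum_{l\ne i,j}y_l$. Therefore
$$\#(Y_i\cap Y_j)\le\big(3+\#\{l\ne i,j:a_l\ge2\}\big)\min(a_i,a_j).$$
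Put $r=\#\{l\le n-2:a_l\ge2\}$. Since $(n+1)\binom n2\le n^3/2$, the right side of (4) is at most $(r+3)b+\frac12n^3a_{n-2}$.

*The left side of (4).* Fix the first $n-2$ coordinates of $y\in Y$, with sum $s\ge2$. Any integers with
$$|y_{n-1}-y_n|\le s-2,\qquad s+2\le y_{n-1}+y_n\le2b-s$$
lie in $[2,b-1]$ and complete them to a point of $\Omega$. There are at least $(2s-3)(b-s-1)$ such pairs.

The number $\nu_s$ of choices of the first $n-2$ coordinates is the coefficient of $x^s$ in $\prod_{i\le n-2}(1+x+\dots+x^{a_i-1})$. The sequence $\nu_0,\dots,\nu_q$ is positive, symmetric and unimodal. As $q\ge4$, we have $\nu_2\ge\nu_1=r$. Put $m=\min(q,n^2)\ge4$, and note that $b-m-1>0$. Summing over $2\le s\le m$ gives
$$\#\Omega\ge(b-m-1)\big(r+m(m-2)\big).$$

Insert both estimates in (4), subtract $(r+3)(b-m-1)$, and divide by $m+1$. Since $r+3\le n+1$, we obtain
$$(b-m-1)(m-3)\le n+1+\frac{n^3a_{n-2}}{2(m+1)}.$$

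If $m=q$, then $a_{n-2}\le m+1$, so $b\le\frac12n^3+n^2+n+2<n^3+1$.

If $m=n^2$, then $m-3\ge2n$ and $a_{n-2}\le b$. So $b-n^2-1\le1+b/4$, and $b\le\frac43(n^2+2)<n^3$.

Both cases contradict $b>n^3$. ∎

## 5. The dimension count in $\mathbb P^3$

From now on $n=3$ and $a\le b\le c\le d/2$, so $\sigma=a+b+c-4$.

**Proposition 5.** *We have $\delta\ge0$ exactly in cases 1–3 of Theorem A and for $(5,13,13;26)$. In the last case $\delta=0$.*

*Proof.* By (1),
$$\delta=h(a)+h(b)-h(a+b-4)+h(\sigma-d).$$
If $a\le4$ this is positive, since $h$ is nondecreasing. Assume $a\ge5$.

Put $B(t)=\binom{t+3}3$ for $t\ge0$ and $B(t)=0$ for $t<0$. For $t<a+b$ we have $h(t)=B(t)-B(t-a)-B(t-b)-B(t-c)$. Also $\sigma-d\le a+b-c-4\le a-4$. We use the identities
$$B(a)+B(a-4)=\frac{a^3+11a}3,$$
$$B(b)+B(b-4)-B(b-a)-B(a+b-4)=-a(a-4)b.$$
They give
$$\delta=\frac{a^3+11a}3-2-a(a-4)b-\varepsilon+B(a+b-c-4)+B(\sigma-d), \tag{5}$$
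where $\varepsilon\in\{0,1,3\}$ is the number of equal pairs among $a,b,c$.

For $a=5$ and $b\le11$ we get $\delta\ge55-5b\ge0$. For $a=6$ and $b\le7$ we get $\delta\ge89-12b>0$.

In the other direction, bound each of the last two terms of (5) by $B(a-4)$. For $a\ge9$, using $b\ge a$, we get $3\delta\le-a^3+6a^2+22a-12<0$. For $a=5,6,7,8$ we get, respectively,
$$\delta\le66-5b,\qquad \delta\le112-12b,\qquad \delta\le178-21b,\qquad \delta\le268-32b.$$

Seven pairs $(a,b)$ remain. The table lists the values of (5) for $d=2c,2c+1,\dots$, until they become negative or constant. A star marks a value that persists for all larger $d$.

| $(a,b)$ | $c=b$ | $c=b+1$ | $c=b+2$ |
|---|---|---|---|
| $(5,12)$ | $5,2,1^*$ | $0,-1$ | $-2$ |
| $(5,13)$ | $0,-3$ | $-5$ | |
| $(6,8)$ | $15,9,6,5^*$ | $4,1,0^*$ | $-2$ |
| $(6,9)$ | $3,-3$ | $-8$ | |
| $(7,7)$ | $28,18,12,9,8^*$ | $10,4,1,0^*$ | $-2$ |
| $(7,8)$ | $9,-1$ | $-10$ | |
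| $(8,8)$ | $9,-6$ | $-19$ | |

By (5), $\delta$ is nonincreasing in $d$. For $c>b$, its value at $d=2c$ is also nonincreasing in $c$. So the table accounts for all cases with $\delta\ge0$. ∎

Among the cases of Theorem A, those with $d<\sigma$ are the following:

* $(5,b,b;2b)$ for $5\le b\le12$;
* $(6,b,b;2b)$, $(6,b,b;2b+1)$ and $(6,b,b+1;2b+2)$ for $b=6,7,8$, and $(6,9,9;18)$;
* $(7,7,7;d)$ for $d=14,15,16$, $(7,7,8;d)$ for $d=16,17$, and $(7,8,8;16)$;
* $(8,8,8;16)$.

We call these the *residual cases*. All of them satisfy $d\le b+c+2$.

## 6. The residual cases

We use two published theorems.

**Stanley's theorem [St].** *Let $W=\mathbb C[x_0,\dots,x_3]/(x_0^{e_0},\dots,x_3^{e_3})$ and $\tau=\sum(e_i-1)$. For $j\le\tau/2$, multiplication by $(x_0+\dots+x_3)^{\tau-2j}$ is a bijection $W_j\to W_{\tau-j}$.*

**Anick's theorem [An].** *The quotient of $P=\mathbb C[x_0,x_1,x_2]$ by general forms of degrees $d_1,\dots,d_r$ has Hilbert series $\prod(1-x^{d_i})/(1-x)^3$, truncated at its first nonpositive coefficient.*

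In particular, if the coefficient of $x^e$ in the untruncated series is at most $0$, then the ideal of these forms contains $P_e$.

Write $R=P[z]$. The next lemma splits our problem into problems in three variables, one for each power $z^j$ with $4\le j<a$. It is in the spirit of Hirschowitz's Horace method.

**Lemma 6.** *Let $a\ge5$. Choose a set $S\subseteq\{0,\dots,a-1\}$, integers $\omega_t$ for $t\in S$, and integers $\beta_4,\dots,\beta_{a-1}$. Suppose that for each $0\le i<a$ the function*
$$j\mapsto\omega_{j-i}+\beta_j\qquad(4\le j<a,\ \ j-i\in S)$$
*has a unique minimizer $\pi(i)$. Put $E_j=\{a-i:\pi(i)=j\}$. Suppose that for each $4\le j<a$, general ternary forms of degrees*
$$b,\ c,\ d-c,\ d-b\qquad\text{and}\qquad d-j-m\quad(m\in E_j) \tag{6}$$
*generate an ideal containing $P_{d-j}$. Then the general surface of degree $d$ contains a $CI(a,b,c)$.*

*Proof.* Let $f_1,\dots,f_4\in R$ be general of degrees $b,c,d-c,d-b$, and put $I=(f_1,\dots,f_4)_d$. Apply Stanley's theorem with $\tau=2d-4$ and $j=d-4$. After a change of coordinates and by semicontinuity, it gives
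$$I+z^4R_{d-4}=R_d. \tag{7}$$

Let $L$ be the limit of $I$ in the Grassmannian under the substitution $z\mapsto sz$, as $s\to0$. It is spanned by the parts of lowest order in $z$ of the elements of $I$. By (7), $L$ contains $z^jP_{d-j}$ for $j\le3$. It also contains $z^j(\bar f_1,\dots,\bar f_4)_{d-j}$ for all $j$, where the $\bar f_l=f_l|_{z=0}$ are general ternary forms.

By Lemma 1 and semicontinuity, it suffices to find $G\in R_{d-a}$ with $L+(z^a,G)_d=R_d$. Put $D=P/(\bar f_1,\dots,\bar f_4)$. It is then enough that multiplication by $G$, followed by projection, gives a surjection
$$\bigoplus_{i=0}^{a-1}z^iP_{a-i}\longrightarrow\bigoplus_{j=4}^{a-1}z^jD_{d-j}. \tag{8}$$

Take $G=\sum_{t\in S}\eta^{\omega_t}z^tp_t$, with $p_t\in P_{d-a-t}$ general and $\eta\in\mathbb C^*$. The $(j,i)$ block of (8) is multiplication by $\eta^{\omega_{j-i}}p_{j-i}$ if $j-i\in S$, and is zero otherwise. Multiply block row $j$ by $\eta^{\beta_j}$. Then divide each block column by the lowest power of $\eta$ occurring in it. These operations preserve the rank.

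As $\eta\to0$, only the blocks $(\pi(i),i)$ survive. The limit is the direct sum over $j$ of the maps
$$\bigoplus_{\pi(i)=j}P_{a-i}\to D_{d-j},\qquad(u_i)\mapsto\sum p_{j-i}u_i .$$
For fixed $j$ the indices $j-i$ are distinct. So the $\bar f_l$ and these $p_{j-i}$ are independent general forms of the degrees (6), and each map is surjective by hypothesis. Hence (8) is surjective for general $\eta$. ∎

**Proposition 7.** *Existence holds in every residual case.*

*Proof.* We apply Lemma 6 with the data below. All $\omega_t$ are $0$, except that $\omega_2=\omega_3=1$ when $a=7$.

| $a$ | $S$ | $\beta_4,\dots,\beta_{a-1}$ | $\pi(0),\dots,\pi(a-1)$ | $E_4;\dots;E_{a-1}$ |
|---|---|---|---|---|
| 5 | $\{0,1,2,3,4\}$ | $0$ | $4,4,4,4,4$ | $\{5,4,3,2,1\}$ |
| 6 | $\{0,1,3,4\}$ | $1,0$ | $4,5,5,4,5,5$ | $\{6,3\};\ \{5,4,2,1\}$ |
| 7 | $\{0,2,3,5\}$ | $0,1,0$ | $5,6,4,6,4,5,6$ | $\{5,3\};\ \{7,2\};\ \{6,4,1\}$ |
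| 8 | $\{0,2,3,7\}$ | $2,1,0,2$ | $7,4,5,6,6,5,6,7$ | $\{7\};\ \{6,3\};\ \{5,4,2\};\ \{8,1\}$ |

It remains to check the hypothesis on the degrees (6), using Anick's theorem. Put $T(m)=\binom{m+2}2$ for $m\ge0$ and $T(m)=0$ for $m<0$, and set
$$M_j=T(d-j)-T(b-j)-T(c-j)-T(d-c-j)-T(d-b-j).$$
Let $\chi_j$ be the coefficient of $x^{d-j}$ in the untruncated series for the degrees (6).

*The case $a=5$.* Here $M_4=T(2b-4)-4T(b-4)=5b-9$. For $7\le b\le12$, any two of the degrees (6) have sum greater than $d-4$. Hence
$$\chi_4=5b-9-(21+15+10+6+3)=5b-64<0.$$
For $b=5,6$, keep only the first four forms and the one with $m=5$. The coefficient for these five forms is $16-21+4=-1$ if $b=5$, and $21-21=0$ if $b=6$. So they already suffice.

*The cases $a=6,7,8$.* Let $\nu$ be the number of entries of $(b,c,d-c,d-b)$ equal to $a$. We determine which sums of the degrees (6) can be at most $d-j$.

* Two of the first four degrees have sum at least $b+c>d-j$.
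* One of the first four plus $d-j-m$ is at least $d-j$. Equality holds exactly when that degree and $m$ both equal $a$.
* Three degrees of the form $d-j-m$ have sum greater than $d-j$, because three elements of $E_j$ have sum at most $11<2(d-j)$.

Therefore
$$\chi_j=M_j-\sum_{m\in E_j}T(m)+\nu\cdot\mathbf 1_{a\in E_j}+\sum_{\substack{m,m'\in E_j\\ m<m'}}T(m+m'-d+j).$$
For $j=4,\dots,a-1$, the sums $\sum_{m\in E_j}T(m)$ are $(38,45)$ if $a=6$, $(31,42,46)$ if $a=7$, and $(36,38,42,48)$ if $a=8$. This gives the following values.

| $(a,b,c;d)$ | $M_4,\dots,M_{a-1}$ | $\chi_4,\dots,\chi_{a-1}$ |
|---|---|---|
| $(6,6,6;12)$ | $21,24$ | $-10,-14$ |
| $(6,6,6;13)$ | $23,27$ | $-12,-15$ |
| $(6,6,7;14)$ | $25,30$ | $-12,-14$ |
| $(6,7,7;14)$ | $26,31$ | $-12,-13$ |
| $(6,7,7;15)$ | $28,34$ | $-10,-11$ |
| $(6,7,8;16)$ | $30,37$ | $-8,-8$ |
| $(6,8,8;16)$ | $31,38$ | $-7,-7$ |
| $(6,8,8;17)$ | $33,41$ | $-5,-4$ |
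| $(6,8,9;18)$ | $35,44$ | $-3,-1$ |
| $(6,9,9;18)$ | $36,45$ | $-2,0$ |
| $(7,7,7;14)$ | $26,31,33$ | $-5,-6,-7$ |
| $(7,7,7;15)$ | $28,34,37$ | $-3,-6,-6$ |
| $(7,7,7;16)$ | $29,36,40$ | $-2,-4,-5$ |
| $(7,7,8;16)$ | $30,37,41$ | $-1,-4,-4$ |
| $(7,7,8;17)$ | $31,39,44$ | $0,-2,-2$ |
| $(7,8,8;16)$ | $31,38,42$ | $0,-4,-3$ |
| $(8,8,8;16)$ | $31,38,42,43$ | $-5,0,0,0$ |

Every $\chi_j$ is at most $0$, so Anick's theorem and Lemma 6 apply. ∎

## 7. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* In cases 1–3 we have $\delta\ge0$ by Proposition 5. Existence follows from Theorem B if $d\ge\sigma$, and from Proposition 7 if $d<\sigma$.

In every other case except $(5,13,13;26)$ we have $\delta<0$, so existence fails by Lemma 1.

For $(5,13,13;26)$ we have $\delta=0$, so the source and target of $\varphi$ have the same dimension. The forms $G_2,G_3$ have degree $13$, and for general $G$ the vector $(0,G_3,-G_2)$ is a nonzero element of $\ker\varphi$. Hence $\varphi$ is not surjective, and existence fails. ∎

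*Proof of the Corollary.* Fix $a\le b\le c$, no longer assuming $c\le d/2$. We must show that if $d-1>c$, then existence in degree $d$ implies existence in degree $d-1$.

Let $\rho_d$ be the triple $\min(a,d-a)$, $\min(b,d-b)$, $\min(c,d-c)$, arranged in nondecreasing order. Existence in degree $d$ is decided by applying Theorem A to $(\rho_d;d)$. We have $\rho_{d-1}\le\rho_d$ entrywise.

The set of nondecreasing triples in cases 1 and 2 is closed under passing to entrywise smaller triples. So if $\rho_d$ belongs to it, then so does $\rho_{d-1}$.

If $(\rho_d;d)$ is in case 3, then $d$ is even and all entries of $\rho_{d-1}$ are at most $d/2-1$. Hence $\rho_{d-1}$ is entrywise at most $(5,12,12)$, $(6,8,8)$ or $(7,7,7)$. It therefore falls in case 1 or 2. ∎
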